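\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[subsection]{Example}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathcal R}
\newcommand{\V}{\mathcal V}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathfrak B}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\epsilon}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\name}[1]{\textsc{#1}}

\title[Invariants of modular cyclic $p$-groups]{Invariants of modular cyclic groups of prime power order via classical invariant theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be cyclic of order $p^r$ and let $V$ be any finite dimensional representation of $G$ in characteristic $p$. For $r=1$, Wehlau proved Shank's conjecture that $\F[V]^G$ is generated by norms, transfers and integral invariants, the last being reductions of classical covariants of binary forms. We extend this theorem to every $r$.

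The literal extension is false unless $r=1$ or $p^r=4$. It becomes true when the integral invariants are evaluated on a finite family of Jordan blocks in $\F[V]$, lying in degrees $1,p,\dots,p^{r-1}$. The integral invariants required are explicit iterated transvectants. For $p\ge7$ we give a recursion for the sizes and degrees of the blocks. For $C_{p^2}$ with $p$ odd we give them in closed form: each summand of $V$ needs at most two additional blocks.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\F$ be a field of characteristic $p$ and let $G$ be a cyclic group of order $q=p^r$. Every finite dimensional representation $V$ of $G$ is a sum of Jordan blocks $V_n$ with $1\le n\le q$. Our subject is the construction of generators for $\F[V]^G$, for all $V$ at once.

For $r=1$, \name{Shank} \cite{Sh} conjectured that three kinds of invariants suffice: norms, transfers, and reductions of invariants defined over $\Z$. \name{Wehlau} \cite{W} proved this, and so tied the invariants of $C_p$ to the covariants of binary forms.

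Much less is known for $r>1$. \name{Shank} and \name{Wehlau} \cite{SW} found generators for the representation $V_{p+1}$ of $C_{p^2}$. \name{Symonds} \cite{Sy} proved that the symmetric powers of $V_n$ are periodic modulo induced modules, and reduced their decomposition to that of exterior powers. \name{Kouwenhoven} \cite{K} had treated the exterior powers of $V_{p^j\pm1}$, and \name{Himstedt} and \name{Symonds} \cite{HS} gave a recursion for all exterior powers when $p=2$. We know of no counterpart for odd $p$; see \cite{BJ} for the history. In another direction, \name{Elmer} \cite{El} extended a degree bound, modulo relative transfers, from $C_p$ to certain representations of elementary abelian groups.

Here we prove a form of Shank's conjecture for every cyclic $p$-group. To each $V_n$ we attach a \emph{basic family} of Jordan blocks in $\F[V_n]$, whose degrees are powers of $p$. Theorem~\ref{main} says that $\F[V]^G$ is generated by one norm for each summand, by explicit relative transfers, and by explicit iterated transvectants of the members of the basic families. For $r=1$ all these blocks have degree one, and we recover Wehlau's theorem with the integral invariants written down. Blocks of higher degree cannot be avoided for any other group except $C_4$ (Proposition~\ref{counter}).

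Theorem~\ref{family} determines the sizes and degrees of the blocks when $p\ge7$, and when $p$ is odd and $r=2$. For $p\le5$ and $r\ge3$ we do not obtain such a formula. Theorem~\ref{main} still holds there, but the family must be found by linear algebra in degrees $p,\dots,p^{r-1}$. We do not claim that our generating sets for $\F[V]^G$ are minimal.

The plan of lifting summands of tensor products to characteristic zero is Wehlau's. The use of sequences that split over a maximal subgroup follows Symonds. The shape of our recursion was suggested by \cite{HS}. We work in the semisimplified category of $G$-modules, whose structure is described by \name{Coulembier}, \name{Etingof} and \name{Ostrik} \cite{CEO}.

\section{Preliminaries}

\subsection{Modules}
Taking invariants commutes with field extension, so we let $\F=\F_p$. Fix a generator $\sigma$ of $G$, and put $\Delta=\sigma-1$ and $H=\langle\sigma^p\rangle$. Then $V_n=\F[\Delta]/(\Delta^n)$ is the reduction of the lattice $M_n=\Z[\Delta]/(\Delta^n)$. We put $V_0=0$. The Heller translate is $\Omega V_n=V_{q-n}$ for $0<n<q$. All $G$-modules are self-dual, and we identify $\F[V]$ with the symmetric algebra $S(V)$.

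A module is \emph{induced} if it is a sum of blocks $V_n$ with $p\mid n$; these are the modules induced from $H$. The tensor product of an induced module with any module is induced. An induced submodule that splits off over $H$ splits off over $G$.

\subsection{Invariants}
For a module $W$, a \emph{transfer} is an element of the image of
$$\tr=1+\sigma+\dots+\sigma^{p-1}=\Delta^{p-1}:W^H\to W^G .$$
This includes the relative transfers from all proper subgroups. The socle of $V_n$ consists of transfers when $n\ge p$.

Let $V=\bigoplus_{i=1}^kV_{n_i}$. The \emph{norm} $N_i$ is the product over the orbit of a generator of $V_{n_i}$. Its degree $q_i$ is the least power of $p$ with $q_i\ge n_i$. An \emph{integral invariant} is the reduction of a $\sigma$-invariant of $S_\Z(\bigoplus M_{n_i})$. By Roberts' isomorphism, these $\sigma$-invariants are sources of covariants of binary forms of degrees $n_i-1$; see \cite{W}.

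\subsection{Semisimplification}\label{ss}
Let $\R_r$ be the category of finite dimensional $\F C_{p^r}$-modules. A map is \emph{negligible} if none of its components between indecomposable summands is an isomorphism of non-induced modules. The negligible maps form a tensor ideal. The quotient $\ov\R_r$ is a semisimple symmetric tensor category, with simple objects $\ov{V_n}$ for $p\nmid n$ \cite{BC,EO}. The functor $W\mapsto\ov W$ is additive and symmetric monoidal, so it preserves algebras and Hopf algebras. It is not exact.

Put $\V=\ov\R_1$, the Verlinde category. Write $L_b=\ov{V_b}\in\V$ and $\eps=L_{p-1}$, so that $L_0=L_p=0$. We have $\eps\otimes L_b=L_{p-b}$ and
\begin{equation}\label{fusion}
L_a\otimes L_b=L_{p-a}\otimes L_{p-b}=\bigoplus_{i=1}^{\min(a,b)}L_{a+b+1-2i}\qquad(a+b\le p).
\end{equation}
We use the following results of \name{Almkvist} and \name{Fossum} \cite{AF} on $C_p$. Let $z$ generate $V_s$ and let $N_0=\prod_{\tau\in C_p}\tau z$. Then $S(V_s)=\F[N_0]\otimes S^\flat$, where the submodule $S^\flat$ is free in degrees above $p-s$. For $s<p$ we have $\ov{S^{p-s}V_s}=\eps^{s-1}$.

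We also need modules with coefficients in $\D=\V\boxtimes\dots\boxtimes\V$. An object of $\R_r\boxtimes\D$ is a sum $\bigoplus W_Y\boxtimes Y$ over the simple objects $Y$ of $\D$. The bar is applied to each $W_Y$.

\subsection{Nichols algebras}
For an object $X$ of a symmetric tensor category, let $\B^d(X)$ be the image of the symmetrizer $\sum_{\tau\in\Sigma_d}\tau$ on $X^{\otimes d}$. The sum $\B(X)$ is the Nichols algebra of $X$; see \cite{AS}. It is a commutative and cocommutative Hopf algebra with primitives $X$, and it is the subalgebra generated by $X$ in the shuffle algebra. The construction commutes with exact symmetric tensor functors and takes direct sums to tensor products. We have $\B^d=S^d$ for $d<p$, and $\B(\F)=\F[z]/(z^p)$. Thus $\B(L_b)$ has top degree $p-b$, and for $C_p$
\begin{equation}\label{AFeq}
\ov{S(V_s)}=\F[N_0]\otimes\B(L_s).
\end{equation}
The suffix $[p]$ on a graded object multiplies all degrees by $p$. The next lemma adapts an argument of \name{Milnor} and \name{Moore} \cite{MM}.

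\begin{lemma}\label{top}
Let $B$ be a connected graded, commutative and cocommutative Hopf algebra of finite length in a semisimple symmetric tensor category. Let $P$ be a graded subobject of primitives with $P\cap B_+^2=0$. If the top degree of $\B(P)$ is at least that of $B$, then $B=\B(P)$.
\end{lemma}

\begin{proof}
First let $A\subseteq B$ be a graded Hopf subalgebra with the same top degree $e$ as $B$. Put $C=B/A_+B$ and choose a graded section $C\to B$. The coaction $B\to B\otimes C$ is $A$-linear. So multiplication followed by the coaction gives a composite
$$A_e\otimes C_j\to B_{e+j}\to B_e\otimes C_j$$
equal to the inclusion. For $j>0$ the middle term is zero, whence $C_j=0$. Therefore $A=B$.

Now let $A$ be the subalgebra generated by $P$. Choose a graded projection $B\to P$ killing $1$ and $B_+^2$. Composing its tensor powers with the iterated coproducts gives a Hopf algebra map from $B$ to the shuffle algebra on $P$. This maps $A$ onto $\B(P)$, so all three top degrees agree. Apply the first paragraph to $A\subseteq B$ and to $\B(P)^*\subseteq A^*$.
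\end{proof}

\section{The Conjecture}

The literal extension of Shank's conjecture would say that $\F[V]^G$ is generated by norms, transfers and integral invariants. This fails even if we allow all \emph{relative norms} $\prod_{i=0}^{p-1}\sigma^ig$ with $g\in\F[V]^H$, which include all products over non-trivial orbits.

\begin{proposition}\label{counter}
Suppose that $q$ is neither prime nor $4$. Let $V=V_{p+1}\oplus V_2$ if $p$ is odd, and $V=V_5\oplus V_3$ if $p=2$. Then relative norms, transfers and integral invariants do not generate $\F[V]^G$.
\end{proposition}

\begin{proof}
Let $z_j=\Delta^jz_0$ and $x_j=\Delta^jx_0$ be bases of the two summands, and let $x$ be the last non-zero $x_j$. Let $\ell$ be the coefficient of $z_0^px$. The relative norm is additive modulo transfers. So in bidegree $(p,1)$ the subalgebra in question is spanned by integral invariants, transfers, and products $gx$ with $g$ invariant. We show that $\ell$ vanishes on these, but not on all invariants.

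Give $z_j$ and $x_j$ weight $j$. The lowest weight part of an invariant over $\Q$ is killed by the derivation $z_j\mapsto z_{j+1}$, $x_j\mapsto x_{j+1}$. This is the raising operator of an $\mathfrak{sl}_2$-action, so it is injective below half the maximal weight. The monomial $z_0^px$ has weight $1$ out of $p^2+1$ for $p$ odd, and $2$ out of $10$ for $p=2$. Hence $\ell$ kills integral invariants.

Let $p$ be odd. An $H$-invariant of bidegree $(p,0)$ has the form
$$w=\alpha(z_0^p-z_0z_p^{p-1})+w',\qquad w'\in\F[z_1,\dots,z_p].$$
The coefficient of $z_1^p$ in $\Delta w$ is $\alpha$, so $\ell(gx)=0$ for $g$ invariant. Setting $z_1=\dots=z_p=0$ shows that $\ell$ kills transfers, since $\Delta^{p-1}V_2=0$. By \cite{SW}, the orbit product $N(z_1)$ spans the socle of a summand $V_2$ of $S^p(V_{p+1})$. So $N(z_1)=\Delta w$ for some $w$. This $w$ is $H$-invariant and has $\alpha=1$. Then $f=wx_1-N(z_1)x_0$ is invariant and $\ell(f)=1$.

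Let $p=2$. A quadratic form in the $z_j$ fixed by $\sigma^4$ is $\alpha(z_0^2+z_0z_4)+w'$ with $w'\in\F[z_1,\dots,z_4]$. Its image under $\sigma^2-1$ contains $z_2^2$ with coefficient $\alpha$. So no $H$-invariant quadratic form involves $z_0^2$, and $\ell(gx)=0$. If $g_0x_0+g_1x_1+g_2x_2$ is $H$-invariant, then so is $g_1$. The value of $\ell$ on its transfer is the coefficient of $z_0^2$ in $g_1$, which is zero. Finally, $\Delta^3(z_1z_2)=z_3^2+z_3z_4+z_4^2$, so $w=z_0^2+z_0z_4+z_1^2+z_1z_2$ satisfies $\Delta^3w=0$. Hence
$$f=wx_2+(\Delta w)x_1+(\Delta^2w)(x_0+x_1)$$
is invariant, and $\ell(f)=1$.
\end{proof}

\section{Outline of the proof}

The counterexample shows what must be added.

\begin{example}
For odd $p$, the missing invariant $wx_1-N(z_1)x_0$ is a determinant. It is the usual integral invariant of $V_2\oplus V_2$. However, one of the two copies of $V_2$, spanned by $w$ and $N(z_1)$, lies in degree $p$.
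\end{example}

We first lift the non-induced summands of any tensor product of Jordan blocks to $\Z$. It follows that, modulo transfers, $\F[V]^G$ is spanned by integral invariants of any set of blocks that generates the algebra $\ov{S(V)}$. Periodicity and an elementary splitting show that, apart from the norms, generators occur only in degrees $1,p,\dots,p^{r-1}$.

To identify these generators we semisimplify one subgroup of order $p$ at a time. Each step turns a Nichols algebra into a Nichols algebra, with new generators only in degree $p$. The new generators are computed with the Koszul and de Rham complexes.

\section{Explicit Decompositions}

Let $m\le n$. Write $M_m\otimes M_n=\Z[s,t]/(s^m,t^n)$, with $\Delta$ acting as $s+t+st$. Put $u=(1+s)t$. The ring is then $\Z[s,u]/(s^m,u^n)$, with $\Delta=s+u$. We grade it by total degree in $s$ and $u$. For $0\le i<m$ let $v_i$ be the vector
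$$\sum_{j=0}^i(-1)^j\binom{m-1-j}{i-j}\binom{n-1-i+j}{j}s^ju^{i-j}$$
divided by the greatest common divisor of its coefficients. Define
$$F(s^ju^l)=j(m-j)s^{j-1}u^l+l(n-l)s^ju^{l-1}.$$
The commutator $[F,\Delta]$ acts in degree $d$ as $m+n-2-2d$, so $F$ and $\Delta$ define an action of $\mathfrak{sl}_2$. One checks that $Fv_i=0$. Therefore $\Delta^cv_i=0$ for $c=m+n-1-2i$. We call the map
$$M_c\to M_m\otimes M_n,\qquad 1\mapsto v_i,$$
a \emph{transvectant map}.

The numerical facts in the next proof belong to the theory of Jordan partitions; see \name{Glasby}, \name{Praeger} and \name{Xia} \cite{GPX1,GPX2}. We prove them because we need the lifts.

\begin{proposition}\label{lift}
The non-induced summands $V_c$ of $V_m\otimes V_n$ have multiplicity one, and each has $c=m+n-1-2i$ for some $0\le i<m$. The reductions of the corresponding transvectant maps embed their direct sum as a complement to an induced submodule.
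\end{proposition}

\begin{proof}
We may assume that $p\nmid mn$, since otherwise $A=V_m\otimes V_n$ is induced. As $A/\Delta A=\F[s]/(s^m)$, we can write $A=\bigoplus_{i=0}^{m-1}\F[\Delta]g_i$ with $g_i$ homogeneous of degree $i$. Let the $i$th summand have dimension $\lambda_i$ and top degree $e_i=i+\lambda_i-1$. Since $\ker\Delta$ is dual to $A/\Delta A$, the $e_i$ are the integers $n-1,\dots,m+n-2$ in some order.

For $i<m-1$, the element $sg_i$ is not in $\Delta A$ and is killed by $\Delta^{\lambda_i}$. Its component along $g_{i+1}$ is non-zero, so $\lambda_{i+1}\le\lambda_i$. Equivalently, $e_{i+1}\le e_i+1$.

The operator $F/2$ is defined modulo $p$; for $p=2$ this uses that $m$ and $n$ are odd. Its commutator with $\Delta$ acts in degree $d$ as $(m+n-2)/2-d$. The projection onto the $i$th summand commutes with $\Delta$, so its product with this commutator has trace zero:
$$\sum_{d=i}^{e_i}\Big(\frac{m+n-2}{2}-d\Big)\equiv0\pmod p .$$
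If $\lambda_i=\lambda_{i+1}$, subtracting two such congruences gives $p\mid\lambda_i$.

Now suppose that $c=\lambda_i$ is prime to $p$. Then $\lambda_{i-1}>c>\lambda_{i+1}$ whenever these terms exist. Since the $e_j$ are distinct, $e_{i-1}>e_i>e_{i+1}$. They increase by at most one at each step, so $e_j>e_i$ for all $j<i$ and $e_j<e_i$ for all $j>i$. Hence $e_i=m+n-2-i$ and $c=m+n-1-2i$.

The space $A_i$ has basis $\Delta^{i-j}g_j$ for $j\le i$. For $j<i$ we have $e_j\ge i+c$, so $\Delta^{c+i-j}g_j\neq0$. Thus $g_i$ spans the kernel of $\Delta^c$ on $A_i$. The reduction of $v_i$ is a non-zero element of this kernel, so it generates the $i$th summand.
\end{proof}

Let $c_1,\dots,c_l$ be prime to $p$. Call a sequence $e_1,\dots,e_l$ \emph{admissible} if $e_1=c_1$ and each later $V_{e_j}$ is a non-induced summand of $V_{e_{j-1}}\otimes V_{c_j}$. Composing transvectant maps gives a map $M_{e_l}\to M_{c_1}\otimes\dots\otimes M_{c_l}$. When $e_l<p$, we call the reduction of the image of $\Delta^{e_l-1}$ an \emph{iterated transvectant}.

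\begin{corollary}\label{tensor}
The invariants of $V_{c_1}\otimes\dots\otimes V_{c_l}$ are spanned by iterated transvectants and transfers.
\end{corollary}

\begin{proof}
By Proposition~\ref{lift} and induction on $l$, the tensor product is the direct sum of an induced module and the images of the $V_{e_l}$, one for each admissible sequence. Summands of dimension at least $p$ contribute only transfers.
\end{proof}

\section{Periodicity}

Put $h=q/p$, $Z=\langle\sigma^h\rangle\cong C_p$ and $y=\sigma^h-1=\Delta^h$. Restrict a $G$-module to $Z$ and semisimplify. The element $\sigma$ still acts, and $\sigma^h$ acts trivially because $y$ is negligible. This defines a symmetric monoidal functor $\Phi:\R_r\to\R_{r-1}\boxtimes\V$. Explicitly, $\Phi W=\bigoplus_{s<p}\Phi_s(W)\boxtimes L_s$, where
$$\Phi_s(W)=(W^Z\cap y^{s-1}W)/(W^Z\cap y^sW)\qquad(1\le s\le p)$$
is the multiplicity space of $V_s$ in $W|_Z$. If $n=ah+t$ with $0\le t<h$, then $\Phi_{a+1}(V_n)=V_t$ and $\Phi_a(V_n)=V_{h-t}$, for those indices in the range $1,\dots,p$. The other $\Phi_s(V_n)$ vanish. Thus
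\begin{equation}\label{Phi}
\Phi V_n=V_t\boxtimes L_{a+1}\ \oplus\ V_{h-t}\boxtimes L_a,\qquad \Phi(\Omega V_n)=\eps\otimes\Phi V_n .
\end{equation}

\begin{lemma}\label{radical}
Suppose that an additive functor from $\R_r$ to a semisimple category sends $V_n$ and $V_{n+1}$, for every $n$, to objects with no common simple summand. Then it kills every non-isomorphism between indecomposable modules.
\end{lemma}

\begin{proof}
Such a map is a sum of composites, each involving a map $V_n\to V_{n\pm1}$.
\end{proof}

By \eqref{Phi}, the lemma applies to $W\mapsto\ov{\Phi W}$. Also $\ov{\Phi V_n}=0$ exactly when $p\mid n$. So $\Phi$ induces a faithful exact symmetric tensor functor
$$\ov\Phi:\ov\R_r\to\ov\R_{r-1}\boxtimes\V .$$
For $r=1$ it is the identity. We use $\Phi$ and $\ov\Phi$ also with coefficients in $\D$.

The vanishing statement below is due to Symonds \cite{Sy}. We need the algebra structure as well.

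\begin{proposition}[Periodicity]\label{period}
Let $h<n\le q$, let $N$ be the norm of $V_n$, and put $A_n=\ov{S(V_n)}/(N)$. Then $\ov\Phi A_n\cong\ov{\B(\Phi V_n)}$ as graded algebras. In particular, $A_n$ vanishes in degrees above $q-n$.
\end{proposition}

\begin{proof}
Let $W$ be any $G$-module for which $R=W/yW$ is free over $G/Z$. This means that its blocks have dimension at least $h$. Put $B=\Phi S(W)$.

The map $z\mapsto\prod_{\tau\in Z}\tau z$ is additive modulo transfers from $1$ to $Z$. So it induces an equivariant linear map from $W$ to the multiplicity space of $L_1$ in $B_p$. It is constant on $Z$-orbits, hence kills $yW$. We obtain an algebra map $S(R)[p]\to B$. Decomposing $W$ over $Z$ and using \eqref{AFeq}, we see that $B$ is free over $S(R)$ and that $B/RB=\B(\Phi W)$. This identification is equivariant, since both sides are the same quotient of the tensor algebra on $\Phi W$.

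We claim that $B\to B/RB$ has a graded equivariant section. Such a section gives an equivariant isomorphism
\begin{equation}\label{split}
S(R)[p]\otimes B/RB\to B .
\end{equation}
We use induction on $r$, the case $r=1$ being semisimple. Sections may be tensored, so assume that $W=V_n$ with $n=ah+t\ge h$. The top degree of $B/RB$ is then
$$t(p-a-1)+(h-t)(p-a)=q-n .$$
By induction a section exists over $H/Z$, so the filtration of $B$ by the $R^jB$ splits over $H/Z$. In degrees below $q$ only $j<h$ occurs. For $0<j<h$, the quotient $R^jB/R^{j+1}B=S^j(R)\otimes B/RB$ is induced. Indeed, $G/Z$ permutes a basis of $R$ transitively, and so fixes no monomial of degree $j$. These quotients therefore split off one at a time, which proves the claim.

For $W=V_n$ with $n>h$, the fixed monomials in $S(R)$ are the powers of the image of $N$. So $\ov{S(R)}=\F[N]$. Semisimplifying \eqref{split} shows that the algebra map $\ov B\to\ov{\B(\Phi V_n)}$ is onto, with kernel $(N)$.
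\end{proof}

\section{Generators}

For any $n\le q$, put $A_n=\ov{S(V_n)}/(N)$, where $N$ is the norm of $V_n$. This algebra is unchanged by inflation. So Proposition~\ref{period} applies to it when $n>1$, with $G$ replaced by the quotient acting faithfully. Also $A_1=\F$.

A \emph{basic family} for $V_n$ is a set of non-induced indecomposable summands $X_\alpha$ of the symmetric powers of $V_n$ for which
$$\bigoplus\ov{X_\alpha}\to(A_n)_+/(A_n)_+^2$$
is an isomorphism. Such families exist by semisimplicity. The sizes and degrees of their members do not depend on the choice.

\begin{lemma}\label{degrees}
Each member of a basic family for $V_{n_i}$ has degree a power of $p$, and this degree is at most $q_i-n_i$.
\end{lemma}

\begin{proof}
The bound is Proposition~\ref{period}. If $d$ is not a power of $p$, choose $0<e<d$ with $p\nmid\binom de$. The composite $S^d\to S^e\otimes S^{d-e}\to S^d$ of coproduct and product is $\binom de$. So the product is a split surjection, and it remains surjective after semisimplification.
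\end{proof}

Fix isomorphisms $V_{c_\alpha}\cong X_\alpha$. Multiplication in $\F[V]$ sends an iterated transvectant in $X_{\alpha_1}\otimes\dots\otimes X_{\alpha_l}$, with repetitions allowed, to an element of $\F[V]^G$. We call this element an iterated transvectant of the $X_\alpha$. It is an integral invariant of $\bigoplus V_{c_\alpha}$, evaluated on the blocks $X_\alpha$.

\begin{theorem}\label{main}
Let $G$ be cyclic of order $p^r$ and let $V=\bigoplus_{i=1}^kV_{n_i}$. Let $\{X_\alpha\}$ be the union of basic families for the summands. Let $g_1,\dots,g_m$ be homogeneous generators of $\F[V]^H$. Then $\F[V]^G$ is generated by the following finite set:
\begin{itemize}
\item the norms $N_1,\dots,N_k$;
\item the iterated transvectants of the $X_\alpha$ having degree at most $q_i-n_i$ in the $i$th summand, for every $i$;
\item the transfers $\tr(g_1^{a_1}\cdots g_m^{a_m})$ with $0\le a_j<p$.
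\end{itemize}
\end{theorem}

The $g_j$ are supplied by the same theorem for $H$, or are the variables if $H=1$.

\begin{proof}
Fix a multidegree and let $W'$ be that component of $S(V)$. Let $W$ be the direct sum of all modules
$$\F N_1^{b_1}\cdots N_k^{b_k}\otimes X_{\alpha_1}\otimes\dots\otimes X_{\alpha_l}$$
of this multidegree in which the $X_{\alpha_j}$ contribute degree at most $q_i-n_i$ to the $i$th summand. Let $\mu:W\to W'$ be multiplication. We have $\ov{S(V)}=\bigotimes\ov{S(V_{n_i})}$. Hence the definition of a basic family and Proposition~\ref{period} show that $\ov\mu$ is surjective.

Write $W'=M\oplus I$, where $I$ is induced and $M$ has no induced summand. Negligible endomorphisms of $M$ are nilpotent. So the component $W\to M$ of $\mu$ is a split surjection, and $(W')^G=\mu(W^G)+I^G$. The elements of $I^G$ are transfers. By Corollary~\ref{tensor}, every invariant in $W'$ is therefore a transfer plus a polynomial in the first two kinds of generators.

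Each $g_j$ satisfies a monic equation of degree $p$ over $\F[V]^G$. So the listed transfers generate the ideal of all transfers. This ideal lies in positive degree, and induction on degree completes the proof.
\end{proof}

The proof works for any larger family of non-induced blocks. For example, one may use all the non-induced summands in decompositions of the $S^{p^j}(V_{n_i})$ with $p^j\le q_i-n_i$.

\begin{corollary}\label{literal}
If $q_i-n_i<p$ for all $i$, then $\F[V]^G$ is generated by norms, transfers and integral invariants. This conclusion holds for all representations of $G$ if and only if $q$ is prime or $q=4$.
\end{corollary}

\begin{proof}
By Lemma~\ref{degrees}, the hypothesis forces every $X_\alpha$ to have degree one. It always holds for $C_p$ and $C_4$. Proposition~\ref{counter} excludes the other groups.
\end{proof}

\section{The Basic Families}

In this section $p$ is odd. For a simple object $Y=L_{b_1}\boxtimes\dots\boxtimes L_{b_l}$ of $\D$, put
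$$|Y|=L_{b_1}\otimes\dots\otimes L_{b_l}=\bigoplus_b m_b(Y)L_b,\qquad \eps_Y=\eps^{b_1-1}\boxtimes\dots\boxtimes\eps^{b_l-1}.$$
The functor $|\cdot|:\D\to\V$ is a faithful exact symmetric tensor functor. By \eqref{fusion}, all $b$ with $m_b(Y)\ne0$ have the same parity, and $|\eps_Y|=\eps^{b-1}$ for these $b$.

\subsection{The group of order $p$}
For a module $W$, put $K^i=S^{p-i}W\otimes\Lambda^iW$. Let $\kappa:K^i\to K^{i-1}$ and $d:K^i\to K^{i+1}$ be the Koszul and de Rham differentials. They anticommute, and $\kappa$ is exact. Put $J^i=\kappa K^{i+1}$. For $i\ge1$ put $E^i=d\kappa K^i$, and let $E^0\cong W$ be the space of $p$th powers. Cartier's theorem gives exact sequences
\begin{equation}\label{cartier}
0\to E^i\to J^i\xrightarrow{d}E^{i+1}\to0\qquad(i\ge0);
\end{equation}
see \cite[\S3]{FLS}.

\begin{lemma}\label{hook}
Let $G=C_p$, $W=V_s$ and $1\le b<s\le p$. Then $K^b$ is free, and $E^b\cong\Omega^bV_{s-b}$ up to free summands.
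\end{lemma}

\begin{proof}
By Section~\ref{ss}, $K^i$ is free for $0<i<s$, and $J^0=S^pV_s$ is $V_1$ plus a free module. The sequences $0\to J^i\to K^i\to J^{i-1}\to0$ then show that $J^i$ is stably isomorphic to $\Omega^iV_1$ for $0\le i<s$.

Let $W_i$ be the module without free summands that is stably isomorphic to $\Omega^iE^i$. From \eqref{cartier} we get triangles $W_{i+1}\to W_i\to V_1$ in the stable category, for $0\le i<s$. If the second map is zero, then $W_{i+1}=W_i\oplus V_{p-1}$. Otherwise $W_{i+1}$ is its kernel, of codimension one.

Now $W_s=0$, because $E^s\subseteq\kappa K^{s+1}=0$. If $s<p$ then $W_0=V_s$, so the dimension must fall at each of the $s$ steps. Hence $W_i=V_{s-i}$. If $s=p$ then $W_0=0$ and $W_1=V_{p-1}$, and the same count applies.
\end{proof}

We recall the principal block of $\F\Sigma_p$; see \cite[\S24]{J}. Its indecomposable projectives are $P_i=\Lambda^i(\F^p)$ for $1\le i<p$, and all other blocks are semisimple. The head and socle of $P_i$ are a self-dual simple module $D_i$. It is the image of the endomorphism that contracts with the augmentation and then multiplies by the sum of the basis vectors. On $(W^{\otimes p}\otimes P_i)_{\Sigma_p}=K^i$, this endomorphism induces a non-zero multiple of $d\kappa$. It follows that the symmetrizer on $W^{\otimes p}\otimes D_i$ has image $E^i$.

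\begin{proposition}\label{orderp}
Let $G=C_p$ and $X=V_s\boxtimes Y$ with $1\le s\le p$. Then, as graded Hopf algebras,
$$\ov{\B(X)}=\B(\ov X)\otimes\B(Q_s)[p],\qquad Q_s=\bigoplus_{b<s}m_b(Y)\,\eps^bL_{s-b}\boxtimes\eps_Y .$$
\end{proposition}

\begin{proof}
Let $\pi:X^{\otimes p}\to\B^p(X)$ and $\iota:\B^p(X)\to X^{\otimes p}$ be the two factors of the symmetrizer. For $i<p$, $\B^i(X)$ is a summand of $X^{\otimes i}$. So in degree $p$ the decomposables of $\ov{\B(X)}$ are the image of $\ov\pi$, and the primitives are the kernel of $\ov\iota$.

First let $Y=L_b$. We have
$$\operatorname{Hom}_{\Sigma_p}(P_i,L_b^{\otimes p})=S^{p-i}L_b\otimes\Lambda^iL_b .$$
This is $\eps^{b-1}$ for $i=b$ and zero otherwise. Therefore
\begin{equation}\label{frob}
L_b^{\otimes p}=D_b\boxtimes\eps^{b-1}\ \oplus\ (\text{projective over }\Sigma_p).
\end{equation}
(Compare Ostrik's Frobenius functor on $\V$ \cite{O}.) Thus $E^b(V_s)\boxtimes\eps^{b-1}$ is a summand of $\B^p(X)$. On this summand both $\pi$ and $\iota$ factor through $K^b(V_s)\boxtimes\eps^{b-1}$. To see this, use a linear section of $P_b\to D_b$ and a linear retraction of $D_b\to P_b$; both commute with $G$. If $b<s$, Lemma~\ref{hook} now shows that the summand gives a primitive subobject $Q_s$ meeting the decomposables trivially.

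We apply Lemma~\ref{top} to $P=\ov X\oplus Q_s[p]$, computing top degrees after applying $|\cdot|$. By \eqref{fusion}, $\B(L_s\otimes L_b)$ has top degree $p\min(s,b)-sb$. If $b<s$, then $|Q_s|=L_{p-s+b}$ contributes a further $p(s-b)$. So in all cases $\B(P)$ has top degree $s(p-b)$. This is also the top degree of $\B(X)$, whose underlying object is $\B(L_b)^{\otimes s}$. The result follows for $Y=L_b$.

For general $Y$, applying $|\cdot|$ shows that $\ov{\B(X)}$ is the Nichols algebra of its primitives, and that these lie in degrees $1$ and $p$. By \eqref{frob}, $Y^{\otimes p}$ is projective over $\Sigma_p$ away from its $\eps_Y$-isotypic part. On a summand of $\B^p(X)$ coming from a projective $\Sigma_p$-module, $\iota$ is split injective. So the primitives of degree $p$ have coefficient $\eps_Y$, and applying $|\cdot|$ identifies them with $Q_s$.
\end{proof}

\subsection{The general group}
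We return to $q=p^r$ and $h=q/p$.

\begin{proposition}\label{step}
Let $X=V_n\boxtimes Y$, and put
$$X'=\bigoplus_{bh<n}m_b(Y)\,\Omega^bV_{n-bh}\boxtimes\eps_Y .$$
Then $\Phi\B(X)\cong\B(\Phi X)\otimes\B(\Phi X')[p]$ as graded Hopf algebras with an action of $G/Z$.
\end{proposition}

\begin{proof}
For a $Z$-module $W$, Proposition~\ref{orderp} shows that $\ov{\B(W\boxtimes Y)}$ is the Nichols algebra of its primitives. These are $\ov W\boxtimes Y$ in degree $1$ and an object $Q(W)$ in degree $p$. The description is canonical, so it respects automorphisms of $W$.

The functor $Q$ is additive and $Q(V_s)=Q_s$. Every simple summand $L_c\boxtimes\eps_Y$ of $Q_s$ has $c\equiv s\pmod2$. By Lemma~\ref{radical}, $Q$ kills the non-isomorphisms between indecomposables. Hence there is a natural isomorphism
$$Q(W)\cong\bigoplus_{s=1}^p\Phi_s(W)\otimes Q_s .$$
Take $W=V_n|_Z$, with $\sigma$ as an automorphism. With $n=ah+t$, the right side is $V_t\boxtimes Q_{a+1}\oplus V_{h-t}\boxtimes Q_a$. By \eqref{Phi} this is $\Phi X'$.
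\end{proof}

The functor $\ov\Phi$ does not determine isomorphism classes in general, but it does so in the cases we need. Call $\ov{V_m}$ \emph{central} if $h<m<q-h$.

\begin{lemma}\label{descent}
Let $r\ge2$, and let $M,M'\in\ov\R_r$ satisfy $\ov\Phi M\cong\ov\Phi M'$. Then $M\cong M'$ in each of these cases:
\begin{enumerate}
\item $p\ge7$ and $M'$ has at most one central summand;
\item $p\ge5$ and $M'$ has no central summand;
\item $M'$ is zero, or is simple and not central.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{Phi}, the non-central simple objects have distinct simple images, with coefficient $L_1$ or $L_{p-1}$. A central object $\ov{V_{ah+t}}$ has an image of length two, with coefficients $L_a$ and $L_{a+1}$. This gives (3).

Let $p\ge5$, and record the coefficients $L_c$ with $2\le c\le p-2$. A central object contributes the set $\{2\}$, $\{a,a+1\}$ or $\{p-2\}$, according as $a=1$, $1<a<p-2$ or $a=p-2$. These sets are non-empty, which gives (2). For $p\ge7$ none of them is a disjoint union of two or more of them. So in case (1), $M$ has a central summand only if $M'$ does, and then it has just one, with the same $a$. The corresponding component of $\ov\Phi M$ determines $t$. Cancel this summand and apply (2).
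\end{proof}

We now define graded objects $T_r(n,b)$ and $U_r(n,b)$ of $\ov\R_r$, for $1\le n\le p^r$ and $1\le b<p$. They are simply lists of Jordan blocks with degrees. Put $T_0(1,b)=0$. For $r\ge1$ write $n=ah+t$ with $0\le t<h$, and put
\begin{align}
U_r(n,b)&=\Omega^a\!\!\bigoplus_{L_c\subseteq L_{a+1}\otimes L_b}\!\!T_{r-1}(t,c)\ \oplus\ \Omega^{a-1}\!\!\bigoplus_{L_c\subseteq L_a\otimes L_b}\!\!T_{r-1}(h-t,c),\label{U}\\
T_r(n,b)&=U_r(n,b)\ \oplus\ \Omega^b\Big(\ov{V_{n-bh}}\oplus U_r(n-bh,p-1)\Big)[p].\label{T}
\end{align}
The first term of \eqref{U} is omitted if $t=0$, and the second term of \eqref{T} is omitted if $n\le bh$. The block $\ov{V_{n-bh}}$ is placed in degree $1$. Blocks for $C_{p^{r-1}}$ are inflated to $G$, and $\Omega V_m=V_{p^r-m}$.

For $X\in\R_r\boxtimes\D$ and $A=\ov{\B(X)}$, let $\Theta_r(X)$ be the part of $A_+/A_+^2$ of degree greater than one. It is additive in $X$.

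\begin{proposition}\label{recursion}
If $p\ge7$ or $r\le1$, then
$$\Theta_r(V_n\boxtimes Y)\cong\bigoplus_b m_b(Y)\,T_r(n,b)\boxtimes\eps_Y .$$
\end{proposition}

\begin{proof}
We use induction on $r$, for all $\D$ at once. For $r=0$ both sides vanish. For $r\ge1$ and $X=V_n\boxtimes Y$, Proposition~\ref{step} gives
\begin{equation}\label{theta}
\ov\Phi\,\Theta_r(X)=\Theta_{r-1}(\Phi X)\oplus\big(\ov{\Phi X'}\oplus\Theta_{r-1}(\Phi X')\big)[p].
\end{equation}
The coefficients in $\Phi X$ and $\Phi X'$ have the forms $L_c\boxtimes Y$ and $L_c\boxtimes\eps_Y$. For both, the associated invertible object is $\eps^{c-1}\boxtimes\eps_Y$. By induction, $\eps_Y$ is therefore the only coefficient in $\Theta_r(X)$. Applying $|\cdot|$, we may assume that $Y=L_b$. Write $\Theta_r(X)=M\boxtimes\eps^{b-1}$.

By induction,
$$\Theta_{r-1}(V_t\boxtimes L_{a+1}\boxtimes L_b)=\bigoplus_{L_c\subseteq L_{a+1}\otimes L_b}T_{r-1}(t,c)\boxtimes\eps^a\boxtimes\eps^{b-1},$$
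and similarly for $V_{h-t}\boxtimes L_a\boxtimes L_b$. For $r\ge2$ and $W\in\ov\R_{r-1}$ we have $\ov\Phi(\Omega^jW)=W\boxtimes\eps^j$. Hence
\begin{equation}\label{first}
\Theta_{r-1}(\Phi X)=\ov\Phi U_r(n,b)\boxtimes\eps^{b-1}.
\end{equation}
For $r=1$ both sides of \eqref{first} are zero.

If $n>bh$, then $X'=\Omega^bV_{n-bh}\boxtimes\eps^{b-1}$. Each coefficient $L_c$ of $\Phi V_{n-bh}$ gives the coefficient $Y'=\eps^bL_c\boxtimes\eps^{b-1}$ of $\Phi X'$. Here $|Y'|=L_c\otimes L_{p-1}$ and $\eps_{Y'}=\eps^{b+c-1}\boxtimes\eps^{b-1}$. So the same calculation yields
$$\Theta_{r-1}(\Phi X')=\ov\Phi\big(\Omega^bU_r(n-bh,p-1)\big)\boxtimes\eps^{b-1}.$$
Now \eqref{theta} says that $\ov\Phi M\cong\ov\Phi T_r(n,b)$. For $r=1$ we are done. For $r\ge2$, no summand of any $U_r$ is central, so $T_r(n,b)$ has at most one central summand. Apply Lemma~\ref{descent}(1) in each degree.
\end{proof}

\begin{theorem}\label{family}
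Suppose that $p\ge7$, or that $p$ is odd and $r\le2$. Let $p^{r-1}<n\le p^r$. A basic family for $V_n$ consists of $V_n$ itself, if $p\nmid n$, together with blocks having the sizes and degrees of the summands of $U_r(n,1)$.
\end{theorem}

\begin{proof}
The degree one part of $A_n$ is $\ov{V_n}$. Let $M$ be the rest of $(A_n)_+/(A_n)_+^2$. Proposition~\ref{period} gives $\ov\Phi M=\Theta_{r-1}(\Phi V_n)$. Proposition~\ref{recursion} applies to $r-1$, and as in \eqref{first} this object is $\ov\Phi U_r(n,1)$. For $r=1$ it is zero. For $r\ge2$ and $p\ge5$, use Lemma~\ref{descent}(2). For $p=3$ and $r=2$ we have $t\le a+1$, so the first term of \eqref{U} vanishes. Then $U_2(n,1)$ has at most one summand, and Lemma~\ref{descent}(3) applies.
\end{proof}

\section{Applications}

\subsection{Representations of $C_{p^2}$}
Let $p$ be odd. Blocks $V_n$ with $n\le p$ need no additional family members. For $p<n\le p^2$, write $n=ap+t$ with $0\le t<p$. For $C_p$ we have $T_1(s,b)=\Omega^bV_{s-b}$ in degree $p$ if $s>b$, and $T_1(s,b)=0$ otherwise. So Theorem~\ref{family} gives the following additional blocks, all in degree $p$.

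\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lcc}
 & Present if $a+t<p$ & Present if $t>a+1$\\ \hline
$a$ odd & $V_{a+t}$ & $V_{p^2+a+1-t}$\\
$a$ even & $V_{p^2-p+a+t}$ & $V_{p+a+1-t}$\\
\multicolumn{3}{c}{Table 9.1. \textbf{Additional blocks for $V_{ap+t}$}}
\end{tabular}
\end{center}

Thus, for any representation of $C_{p^2}$ with $k$ summands, the invariant ring is generated by $k$ norms, transfers of $C_p$-invariants, and reductions of covariants of at most $3k$ binary forms. For $n=p+1$ the table gives the single block $V_2$ found in \cite{SW}.

\subsection{Vector Invariants of $V_{p^j+1}$}
Let $p\ge7$ and $j\ge1$. Formulas \eqref{U} and \eqref{T} give $U_{j+1}(p^j+1,1)=T_j(p^j-1,1)$ and $T_1(p-1,1)=V_2[p]$. For $j\ge2$ they give
$$T_j(p^j-1,1)=\big(V_{p^{j-1}+1}\oplus T_{j-1}(p^{j-1}-1,1)\big)[p].$$
So a basic family for $V_{p^j+1}$ consists of blocks
$$V_{p^j+1},\ V_{p^{j-1}+1},\ \dots,\ V_{p+1},\ V_2\qquad\text{in degrees }1,p,\dots,p^j .$$
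Theorem~\ref{main}, applied to $k$ copies of this family, gives generators for $\F[k\,V_{p^j+1}]^{C_{p^{j+1}}}$ for every $k$.

\subsection{Representations of $C_4$}
Here only the summands $V_3$ have a non-empty basic family, and it consists of $V_3$ alone. Since $V_3\otimes V_3=V_1\oplus2V_4$, the admissible sequences are $3,1,3,1,\dots$. So the iterated transvectants are products of quadratic ones. Let $z_{i0},z_{i1},z_{i2}$ be a basis of the $i$th copy of $V_3$, with $z_{ij}=\Delta^jz_{i0}$. For every representation $V$, the ring $\F[V]^{C_4}$ is generated by
\begin{itemize}
\item one norm for each summand;
\item $z_{i0}z_{j2}+z_{i1}z_{j1}+z_{i2}z_{j0}+z_{i2}z_{j1}+z_{i2}z_{j2}$ for $i<j$;
\item the transfers of the square-free products of generators of $\F[V]^{C_2}$.
\end{itemize}
Over $C_2$ the module $V$ is a sum of copies of $V_1$ and $V_2$, so generators of $\F[V]^{C_2}$ are given in \cite{CH}.

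\begin{thebibliography}{99}
\bibitem{AF} G. Almkvist and R. Fossum, \emph{Decomposition of exterior and symmetric powers of indecomposable $\Z/p\Z$-modules in characteristic $p$ and relations to invariants}, Lecture Notes in Math. 641, Springer, 1978, 1--111.
\bibitem{AS} N. Andruskiewitsch and H.-J. Schneider, \emph{Pointed Hopf algebras}, MSRI Publ. 43, 2002, 1--68.
\bibitem{BC} D. J. Benson and J. F. Carlson, \emph{Nilpotent elements in the Green ring}, J. Algebra 104 (1986), 329--350.
\bibitem{BJ} R. M. Bryant and M. Johnson, \emph{Adams operations on the Green ring of a cyclic group of prime-power order}, J. Algebra 323 (2010), 2818--2833.
\bibitem{CH} H. E. A. Campbell and I. P. Hughes, \emph{Vector invariants of $U_2(\F_p)$: a proof of a conjecture of Richman}, Adv. Math. 126 (1997), 1--20.
\bibitem{CEO} K. Coulembier, P. Etingof and V. Ostrik, \emph{Asymptotic properties of tensor powers in symmetric tensor categories}, arXiv:2301.09804.
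\bibitem{El} J. Elmer, \emph{Symmetric powers and modular invariants of elementary abelian $p$-groups}, J. Algebra 492 (2017), 157--184.
\bibitem{EO} P. Etingof and V. Ostrik, \emph{On semisimplification of tensor categories}, arXiv:1801.04409.
\bibitem{FLS} V. Franjou, J. Lannes and L. Schwartz, \emph{Autour de la cohomologie de MacLane des corps finis}, Invent. Math. 115 (1994), 513--538.
\bibitem{GPX1} S. P. Glasby, C. E. Praeger and B. Xia, \emph{Decomposing modular tensor products: `Jordan partitions', their parts and $p$-parts}, arXiv:1403.4685.
\bibitem{GPX2} S. P. Glasby, C. E. Praeger and B. Xia, \emph{`Norman involutions' and tensor products of unipotent Jordan blocks}, arXiv:1711.06860.
\bibitem{HS} F. Himstedt and P. Symonds, \emph{Exterior and symmetric powers of modules for cyclic 2-groups}, arXiv:1510.02370.
\bibitem{J} G. D. James, \emph{The representation theory of the symmetric groups}, Lecture Notes in Math. 682, Springer, 1978.
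\bibitem{K} F. M. Kouwenhoven, \emph{The $\lambda$-structure of the Green rings of cyclic $p$-groups}, Proc. Sympos. Pure Math. 47 (1987), 451--466.
\bibitem{MM} J. W. Milnor and J. C. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. 81 (1965), 211--264.
\bibitem{O} V. Ostrik, \emph{On symmetric fusion categories in positive characteristic}, Selecta Math. 26 (2020).
\bibitem{Sh} R. J. Shank, \emph{S.A.G.B.I. bases for rings of formal modular seminvariants}, Comment. Math. Helv. 73 (1998), 548--565.
\bibitem{SW} R. J. Shank and D. L. Wehlau, \emph{Decomposing symmetric powers of certain modular representations of cyclic groups}, arXiv:math/0509044.
\bibitem{Sy} P. Symonds, \emph{Cyclic group actions on polynomial rings}, Bull. London Math. Soc. 39 (2007), 181--188.
\bibitem{W} D. L. Wehlau, \emph{Invariants for the modular cyclic group of prime order via classical invariant theory}, J. Eur. Math. Soc. 15 (2013), 775--803.
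\end{thebibliography}

\end{document}
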